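\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Root}{\mathrm{Root}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[theorem]{Example}

\title{A Square-Root Threshold for Follower Sets\\ and the French--Ormes--Pavlov Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subshift is sofic exactly when it has finitely many follower sets. By analogy with the Morse--Hedlund theorem, French, Ormes and Pavlov conjectured that a subshift is sofic as soon as, for a single $n$, its words of length $n$ have at most $n$ follower sets. They proved this with $\log_2(n+1)$ in place of $n$. We disprove the conjecture and determine the true threshold up to a factor of two. Having at most $\sqrt{n}+\frac12$ follower sets at length $n$ forces soficity, whereas for every $n\geq 2$ some non-sofic subshift has fewer than $2\sqrt{n+1}$. Both proofs are phrased as comparisons of an automaton with the rooted presentation of the subshift, through the simulations given by determinization and minimization.
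\end{abstract}

\section{Introduction}

A recurring phenomenon in symbolic dynamics is that one count, made at one scale, can certify that a whole system has a finite description. The oldest instance is the theorem of Morse and Hedlund \cite{MH}: if a subshift has at most $n$ words of length $n$ for some $n$, then it is finite. A second instance is due to Ormes and Pavlov \cite{OP}. They group the words that can appear in the same two-sided contexts, and show that a subshift with at most $n$ such classes at some length $n$ is sofic.

The third instance should be the most natural one for a reader used to automata. The \emph{follower set} of a word is the set of its possible continuations, and sofic subshifts are those with finitely many follower sets \cite{LM}. Write $\F_X(n)$ for the collection of follower sets of the words of length $n$ of a subshift $X$. French, Ormes and Pavlov \cite{FOP} proposed the following statement.

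\begin{quote}
\textbf{Conjecture.} If $|\F_X(n)|\leq n$ for some $n\geq 1$, then $X$ is sofic.
\end{quote}

They proved it for a class of coded subshifts, reported a verification for $n\leq 3$, and showed in general that $|\F_X(n)|\leq\log_2(n+1)$ implies soficity. We know of no later improvement of that bound. One difficulty is that $|\F_X(n)|$ need not be monotone in $n$ \cite{OP,French}, so the usual proof of the Morse--Hedlund theorem does not apply.

We borrow our formalism from the work of Carette, de Visme, Ducros, Lutfalla and Moutot \cite{CVDLM} on the equivalence of transducers. Their key idea is that an equality of behaviors always has a local witness. Any presentation of a sofic subshift is joined to a canonical \emph{rooted} presentation by a chain of simulations, obtained by pruning, determinizing from the full set of states, and minimizing. They use this to prove an equational theory complete. It is related to our problem, because $\F_X(n)$ is the set of states that the rooted presentation reaches in exactly $n$ steps. In one direction, we build an automaton on $\F_X(n)$ and show, by a direct count of follower sets, that its chain of simulations must close up when $\F_X(n)$ is small. In the other, we design an infinite automaton whose non-sofic part is erased by minimization on all short words.

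\smallskip

In this paper we settle the conjecture in the negative and find the order of magnitude that replaces it. Let $\tau(n)$ be the least value of $|\F_X(n)|$ over all non-sofic subshifts $X$. The conjecture says that $\tau(n)=n+1$, and the known bound was $\tau(n)>\log_2(n+1)$. We prove that for every $n\geq 2$,
\[
\sqrt{n}+\tfrac12\;<\;\tau(n)\;\leq\;\bigl\lceil 2\sqrt{n+1}\,\bigr\rceil-1 .
\]
The conjecture holds for $n\leq 2$, and a single subshift on three letters refutes it for all $n\geq3$. In particular the case $n=3$, listed in \cite{FOP} among the verified ones, fails for general subshifts. Example~\ref{ex:three} is small enough for this to be checked by hand.

\smallskip

Section~\ref{sec:presentations} sets up presentations and simulations. Section~\ref{sec:sofic} proves the soficity criterion, and Section~\ref{sec:nonsofic} constructs the counterexamples. Routine proofs are gathered in the appendix.

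\section{Presentations and their Simulations}\label{sec:presentations}

Throughout, $A$ is a finite alphabet and $\epsilon$ is the empty word. The \textbf{quotient} of a language $S\subseteq A^*$ by a word $v$ is $v^{-1}S=\{w\mid vw\in S\}$. Quotients commute with unions.

A \textbf{subshift} is a non-empty, closed, shift-invariant set $X\subseteq A^\ZZ$. We write $L$ for its language, the set of finite factors of its points. This language is closed under taking factors, and each of its words extends by a letter on either side. Conversely, every non-empty language with these two properties is the language of a unique subshift \cite{LM}. The subshift is \textbf{sofic} when $L$ is regular, that is, when $L$ has finitely many quotients.

\begin{definition}[Follower Set]
The follower set of $u\in L$ is $F(u)=u^{-1}L$. We put
\[ \F_X(n)=\{F(u)\mid u\in L,\ |u|=n\}. \]
\end{definition}

Follower sets are non-empty, since they contain $\epsilon$. One may also define them as sets of right-infinite continuations. By compactness the two versions determine each other, so the counts agree.

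\begin{lemma}[Proved in Appendix~\ref{app:basic}]\label{lem:basic}
Let $u\in L$.
\begin{enumerate}
\item If $uv\in L$ then $v^{-1}F(u)=F(uv)$. Otherwise $v^{-1}F(u)=\varnothing$.
\item For every $m\geq0$, the set $F(u)$ is the union of the sets $F(su)$ with $|s|=m$ and $su\in L$. In particular $F(su)\subseteq F(u)$.
\end{enumerate}
\end{lemma}

An \textbf{automaton} has a set $Q$ of states, possibly infinite, transitions labelled by $A$, and a set $I\subseteq Q$ of initial states. All states are final. For $P\subseteq Q$, we write $P\cdot u$ for the set of ends of the paths labelled $u$ that start in $P$, and $\Fut(P)=\{u\mid P\cdot u\neq\varnothing\}$. We drop the braces when $P$ is a singleton. The language of the automaton is $\Fut(I)$.

\begin{definition}[Presentations]
A \textbf{presentation} of $X$ is an automaton with $I=Q$ whose language is $L$. The \textbf{rooted presentation} $\Root(X)$ has the follower sets as states, and a transition $S\xrightarrow{a}a^{-1}S$ whenever $a^{-1}S\neq\varnothing$. We run it from its root $L=F(\epsilon)$.
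\end{definition}

For sofic $X$, this is the minimal rooted right-resolving presentation of \cite{CVDLM}. The definition makes sense for every $X$, and $X$ is sofic exactly when $\Root(X)$ is finite.

\begin{definition}[Simulation]
A simulation from an automaton $(Q,I)$ to an automaton $(Q',I')$ is a relation $\rho\subseteq Q\times Q'$ such that, for all $q\in Q$ and $a\in A$,
\[ \rho(I)=I',\qquad \rho(q\cdot a)=\rho(q)\cdot a,\qquad \rho(q)\neq\varnothing. \]
\end{definition}

The next statement is the simulation principle of \cite{CVDLM} in the case where all states are final. It does not require the automata to be finite.

\begin{proposition}[Proved in Appendix~\ref{app:basic}]\label{prop:simulation}
Two automata related by a simulation have the same language.
\end{proposition}

\begin{definition}[Determinization]
Let $\M$ be an automaton with $I=Q\neq\varnothing$. The states of $\Det(\M)$ are the non-empty sets $Q\cdot u$. Its initial state is $Q$, and it has a transition $P\xrightarrow{a}P\cdot a$ whenever $P\cdot a\neq\varnothing$.
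\end{definition}

\begin{proposition}[Proved in Appendix~\ref{app:basic}]\label{prop:zigzag}
The relation $\ni$ is a simulation from $\Det(\M)$ to $\M$. If $\M$ is a presentation of $X$, then the map $P\mapsto\Fut(P)$ is a simulation from $\Det(\M)$ to $\Root(X)$, and
\[ F(u)=\bigcup_{q\in Q\cdot u}\Fut(q)\qquad\text{for all }u\in L. \]
\end{proposition}

\section{Sofic Subshifts from Few Follower Sets}\label{sec:sofic}

In this section we fix a subshift $X$ and a length $n\geq1$, and we put $k=|\F_X(n)|$.

\begin{theorem}[Square-Root Criterion]\label{thm:criterion}
If $k(k-1)<n$, then $X$ is sofic. More precisely, $X$ has a presentation with $k$ states, and has at most $2^k-1$ follower sets.
\end{theorem}

The idea is to turn $\F_X(n)$ into an automaton and to try to join it to $\Root(X)$ by simulations. If this fails, we find a word of length $n$ all of whose suffixes see the failure. Their follower sets take at most $k$ values, and each value occurs at most $k$ times.

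\subsection{The Automaton of a Level}

Let $\U$ be the set of all unions of members of $\F_X(n)$, including the empty union. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:short}
F(u)\in\U\qquad\text{for all }u\in L\text{ with }|u|\leq n .
\end{equation}

\begin{definition}[Level Automaton]
The automaton $\M_n$ has $\F_X(n)$ as its set of states, all of them initial. It has a transition $S\xrightarrow{a}T$ whenever $T\subseteq a^{-1}S$.
\end{definition}

\begin{definition}[Escape Time]
The escape time of a language $S$ is
\[ \delta(S)=\min\{|v|\mid v^{-1}S\notin\U\}, \]
with $\delta(S)=\infty$ if there is no such word $v$.
\end{definition}

\begin{proposition}\label{prop:closing}
If $\delta(L)=\infty$, then $\M_n$ is a presentation of $X$, and $X$ has at most $2^k-1$ follower sets.
\end{proposition}

\begin{proof}
The hypothesis says that every quotient of $L$ belongs to $\U$. This bounds the number of follower sets. It also shows that, for $S\in\F_X(n)$ and $a\in A$, the language $a^{-1}S$ is the union of the members of $\F_X(n)$ that it contains. Hence for every $P\subseteq\F_X(n)$,
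\[ \bigcup (P\cdot a)=\bigcup_{S\in P}a^{-1}S=a^{-1}\bigcup P . \]
Moreover $\bigcup\F_X(n)=L$, and $\bigcup P$ is empty only when $P$ is. So $P\mapsto\bigcup P$ is a simulation from $\Det(\M_n)$ to $\Root(X)$. Together with Proposition~\ref{prop:zigzag}, we get two simulations
\[ \M_n\ \xleftarrow{\ \ \ni\ \ }\ \Det(\M_n)\ \xrightarrow{\ \ \bigcup\ \ }\ \Root(X). \]
By Proposition~\ref{prop:simulation}, the language of $\M_n$ is $L$.
\end{proof}

\subsection{Descent and Persistence}

We need two bounds. The first limits how often a follower set can shrink.

\begin{lemma}[Descent]\label{lem:descent}
A strictly decreasing sequence of non-empty members of $\U$ has at most $k$ terms.
\end{lemma}

\begin{proof}
To $S\in\U$ associate the set $\{T\in\F_X(n)\mid T\subseteq S\}$, whose union is $S$. This turns the sequence into a strictly decreasing sequence of non-empty subsets of a set with $k$ elements.
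\end{proof}

The second limits how long a follower set can stay the same.

\begin{lemma}[Persistence]\label{lem:persistence}
Let $S$ be a follower set with $\delta(S)<\infty$. Then $S\in\F_X(t)$ for at most $k$ values of $t\in\{0,\dots,n\}$.
\end{lemma}

\begin{proof}
Put $d=\delta(S)$ and choose $v$ of length $d$ with $v^{-1}S\notin\U$. For $0\leq j\leq d$, let $v_j$ be the prefix of $v$ of length $j$. Since $\varnothing\in\U$, the language $v^{-1}S$ is non-empty, and so is each $v_j^{-1}S$. We have
\begin{equation}\label{eq:geodesic}
\delta(v_j^{-1}S)=d-j .
\end{equation}
Indeed, the rest of $v$ gives the inequality $\leq$, and the minimality of $d$ gives the inequality $\geq$.

Suppose that $S=F(u)$ with $|u|=t\leq n$. For $|w|\leq n-t$, the language $w^{-1}S$ is empty or equal to $F(uw)$, so it lies in $\U$ by \eqref{eq:short}. Hence $d>n-t$. The prefix $v_{n-t}$ is therefore defined, and
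\[ v_{n-t}^{-1}S=F(u\,v_{n-t})\in\F_X(n). \]
By \eqref{eq:geodesic}, this member of $\F_X(n)$ has escape time $d-n+t$. Different values of $t$ thus give different members of $\F_X(n)$.
\end{proof}

These two lemmas combine to give the criterion.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Proposition~\ref{prop:closing}, it suffices to show that $\delta(L)<\infty$ implies $n\leq k(k-1)$. So choose a word $v$ with $v^{-1}L\notin\U$.

We construct words $s_0,\dots,s_n\in L$ with $|s_t|=t$ and $v^{-1}F(s_t)\notin\U$, each a suffix of the next. Take $s_0=\epsilon$. Given $s_t$, Lemma~\ref{lem:basic} gives
\[ v^{-1}F(s_t)=\bigcup_{a\in A,\ as_t\in L}v^{-1}F(as_t). \]
As $\U$ is closed under unions, some term on the right lies outside $\U$. We let $s_{t+1}$ be the corresponding word $as_t$. We obtain a sequence
\[ L=F(s_0)\supseteq F(s_1)\supseteq\dots\supseteq F(s_n) \]
of non-empty members of $\U$, all with finite escape time.

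Suppose first that $F(s_1)=L$. Then $s_1$ is a letter $a$ with $a^{-1}L=L$, so $L=F(a^t)\in\F_X(t)$ for every $t$. Lemma~\ref{lem:persistence} gives $n+1\leq k$, and hence $n\leq k(k-1)$.

Otherwise, by Lemma~\ref{lem:descent}, the $n$ terms $F(s_1),\dots,F(s_n)$ take at most $k-1$ distinct values. By Lemma~\ref{lem:persistence}, each value is taken at most $k$ times. Again $n\leq k(k-1)$.
\end{proof}

\begin{corollary}\label{cor:sqrt}
If $|\F_X(n)|\leq\sqrt n+\frac12$ for some $n\geq1$, then $X$ is sofic.
\end{corollary}

\begin{proof}
We have $k(k-1)=(k-\frac12)^2-\frac14<n$.
\end{proof}

The criterion of \cite{FOP} requires $n\geq 2^k-1$, whereas Theorem~\ref{thm:criterion} requires $n\geq k^2-k+1$. The two agree for $k\leq3$, and ours is strictly stronger for every $k\geq4$.

\subsection{Irreducible Subshifts}

Recall that $X$ is \textbf{irreducible} if for all $u,w\in L$ there is $v$ with $uvw\in L$. In that case any periodic point can replace the word $s_n$ above, and the bound becomes linear.

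\begin{proposition}\label{prop:irreducible}
If $X$ is irreducible, non-sofic and has a point of period $p$, then $|\F_X(n)|\geq (n+1)/(p+1)$ for all $n\geq1$.
\end{proposition}

\begin{proof}
Every follower set has finite escape time. Otherwise some $F(u)$ has finitely many quotients and is regular. By irreducibility $L$ is the set of factors of words of $F(u)$, so $L$ would be regular too.

If $n<pk$ there is nothing to prove, so assume $n\geq pk$. Let $z$ be a word of length $p$ all of whose powers are in $L$. By Lemma~\ref{lem:descent}, the sequence $F(z^0)\supseteq\dots\supseteq F(z^k)$ has two equal consecutive terms, say $F(z^j)=F(z^{j+1})$ with $j\leq k-1$. Taking quotients by $z$ repeatedly gives $F(z^i)=F(z^j)$ for all $i\geq j$.

For $t\geq pj$, let $s$ be the suffix of length $t$ of a large power $z^i$. Then $F(z^i)\subseteq F(s)\subseteq F(z^j)$, so $F(z^j)\in\F_X(t)$. Lemma~\ref{lem:persistence} gives $n-pj+1\leq k$, and hence $n+1\leq (p+1)k$.
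\end{proof}

\section{Non-Sofic Subshifts with Few Follower Sets}\label{sec:nonsofic}

The previous proof bounds $n$ by a product of two quantities, the number of descents and the time between them. We now show that both can be large at once, while their costs in follower sets only add.

\begin{theorem}[Counterexamples]\label{thm:counter}
Let $p\geq2$ and $q\geq1$, and put $N=p(q+1)-1$. There is a non-sofic subshift $X\subseteq\{0,1,2\}^\ZZ$ such that for every $n$,
\[ |\F_X(n)|\leq p+q+\max(0,\,n-N). \]
\end{theorem}

The subshift is presented by an automaton in three parts. A \emph{clock} emits the letter $1$ once every $p$ steps. A non-periodic \emph{ray} leaves the clock. A \emph{budget} counts occurrences of $1$ and ignores their timing. On a short word that leads into the ray, the determinization still holds a budget state, whose future contains that of the ray. Minimization then erases the ray. To get rid of the budget state, a word must run through about $q$ turns of the clock.

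\subsection{The Clock, the Budget and the Ray}

Put $z=10^{p-1}$. Fix a sequence $e=e_1e_2\dots$ over $\{0,2\}$ that is not eventually periodic and has $e_1=2$.

\begin{definition}[The Automaton $\M$]
The states are the clock states $c_0,\dots,c_{p-1}$, the budget states $b_0,\dots,b_{q-1}$, and the ray states $r_1,r_2,\dots$. All are initial. With $c_p=c_0$, the transitions are:
\[
\begin{array}{lll}
\text{clock:} & c_0\xrightarrow{1}c_1, & c_i\xrightarrow{0}c_{i+1}\quad(1\leq i\leq p-1);\\[3pt]
\text{budget:} & b_j\xrightarrow{0,\,2}b_j\quad(0\leq j\leq q-1), & b_j\xrightarrow{1}b_{j-1}\quad(1\leq j\leq q-1);\\[3pt]
\text{ray:} & c_0\xrightarrow{e_1}r_1, & r_i\xrightarrow{e_{i+1}}r_{i+1}\quad(i\geq1);\\[3pt]
\text{early }1\text{:} & c_i\xrightarrow{1}b_{q-1}\quad(1\leq i\leq p-1). &
\end{array}
\]
\end{definition}

Every state has an incoming and an outgoing transition. So the labels of finite paths form the language $L$ of a subshift $X$, and $\M$ is a presentation of $X$. No state has two outgoing transitions with the same label. Clock states are entered only from clock states, and ray states only from $c_0$ or from ray states.

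Let $B_j=\Fut(b_j)$, which is the set of words with at most $j$ occurrences of $1$. Let $R_i=\Fut(r_i)$, which is the set of finite prefixes of $e_{i+1}e_{i+2}\dots$. Then for every $i\geq1$,
\begin{equation}\label{eq:mask}
R_i\subseteq B_0\subseteq B_1\subseteq\dots\subseteq B_{q-1}.
\end{equation}

\begin{proposition}\label{prop:nonsofic}
The subshift $X$ is not sofic.
\end{proposition}

\begin{proof}
For $i\geq1$, let $u_i=z^{q+1}e_1\dots e_i$. This word labels a path from $c_0$ to $r_i$. Consider a path with the same label that starts elsewhere. It reads $1$ first, so it is then in a budget state. From there it can read at most $q-1$ further occurrences of $1$, whereas $q$ remain. So there is no such path, and $Q\cdot u_i=\{r_i\}$.

By Proposition~\ref{prop:zigzag}, $F(u_i)=R_i$. These sets are pairwise distinct because $e$ is not eventually periodic.
\end{proof}

\subsection{Counting the Follower Sets}

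\begin{proposition}\label{prop:kinds}
For every $u\in L$, at least one of the following holds:
\begin{enumerate}
\item $u$ is a factor of a power of $z$;
\item $F(u)=B_j$ for some $0\leq j\leq q-1$;
\item $F(u)=R_i$ for some $1\leq i\leq|u|-N$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $Q\cdot u$ contains a clock state, then $u$ labels a path inside the clock, and (1) holds. If $Q\cdot u$ contains no clock state but contains a budget state, then Proposition~\ref{prop:zigzag} and \eqref{eq:mask} give (2).

Assume now that $Q\cdot u$ consists of ray states. Then $u$ cannot be read from $b_{q-1}$, so it has at least $q\geq1$ occurrences of $1$. Ray transitions carry no $1$, so every path labelled $u$ starts in the clock and enters the ray from $c_0$. Hence
\[ u=u'\,e_1\dots e_i \]
with $i\geq1$, where $u'$ is a suffix of a power of $z$. Since $u'$ contains no $2$ and $e_1=2$, this factorization is unique. Therefore $Q\cdot u=\{r_i\}$ and $F(u)=R_i$.

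It remains to show that $|u'|\geq N$. Suppose instead that $|u'|\leq N-1=pq+p-2$. As $u'$ has at least $q$ occurrences of $1$, we get $u'=0^jz^q$ with $j\leq p-2$. Then $1\leq j+1\leq p-1$, so there is a path
\[ c_1\xrightarrow{\ 0^j\ }c_{j+1}\xrightarrow{\ 1\ }b_{q-1}. \]
The rest of $u$ has exactly $q-1$ occurrences of $1$, so this path continues to $b_0$. Thus $b_0\in Q\cdot u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The subshift $X$ is non-sofic by Proposition~\ref{prop:nonsofic}. Apply Proposition~\ref{prop:kinds} to the words of length $n$. At most $p$ of them are factors of a power of $z$, so case (1) contributes at most $p$ follower sets. Case (2) contributes at most $q$, and case (3) at most $\max(0,n-N)$.
\end{proof}

\begin{example}[The Smallest Case]\label{ex:three}
Take $p=2$ and $q=1$. Then $X$ consists of $\{0,2\}^\ZZ$ together with the shifts of
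\[ \dots101010\dots,\qquad \dots1010\,11\,x\quad(x\in\{0,2\}^\NN),\qquad \dots1010\,e . \]
With $\alpha,\beta,\gamma$ ranging over $\{0,2\}$, its words of length $3$ are
\[ 010,\qquad 101,\qquad 011,\qquad 11\alpha,\qquad 1\alpha\beta,\qquad \alpha\beta\gamma . \]
Each word in the last four families has follower set $\{0,2\}^*$. Hence $|\F_X(3)|=3$. Yet the words of $F(010)$ that begin with $2$ are exactly the non-empty prefixes of $e$, and these do not form a regular language. So $X$ is not sofic.
\end{example}

\subsection{The Threshold}

\begin{corollary}\label{cor:false}
The conjecture holds for $n\leq2$. There is a non-sofic subshift with $|\F_X(n)|\leq n$ for all $n\geq3$. For every constant $C$, there is a non-sofic subshift with $|\F_X(n)|\leq n-C$ for all large $n$.
\end{corollary}

\begin{proof}
The cases $n\leq2$ are due to \cite{FOP}, and Appendix~\ref{app:small} derives them from Section~\ref{sec:sofic}. For $n\geq N$, Theorem~\ref{thm:counter} gives
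\[ |\F_X(n)|\leq n+1-(p-1)q . \]
Take $p=2$ and $q=1$ for the second claim, and $p=2$ and $q>C$ for the third.
\end{proof}

\begin{theorem}[Threshold]\label{thm:threshold}
For every $n\geq2$, the least value $\tau(n)$ of $|\F_X(n)|$ over non-sofic subshifts satisfies
\[ \sqrt n+\tfrac12\;<\;\tau(n)\;\leq\;\bigl\lceil2\sqrt{n+1}\,\bigr\rceil-1 . \]
\end{theorem}

\begin{proof}
The lower bound is Corollary~\ref{cor:sqrt}. For the upper bound, put $m=\lceil2\sqrt{n+1}\,\rceil\geq4$, $p=\lceil m/2\rceil$ and $q=\lfloor m/2\rfloor-1$. Then $p\geq2$, $q\geq1$, and
\[ p(q+1)=\lfloor m^2/4\rfloor\geq n+1 . \]
So $n\leq N$, and Theorem~\ref{thm:counter} gives $\tau(n)\leq p+q=m-1$.
\end{proof}

\section{Conclusion}

The closest earlier work is \cite{FOP}. The decomposition of the follower sets of short words as unions of members of $\F_X(n)$ comes from there, and the logarithmic bound is obtained by counting those unions. The remark that the conjecture holds when a letter has the same follower set as the empty word also goes back to that paper. Our gain comes from following one chain of unions and bounding the persistence of each of its terms.

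We took from \cite{CVDLM} the description of determinization and minimization as simulations, used in Propositions~\ref{prop:zigzag} and~\ref{prop:closing}. Simulations of this kind also appear in \cite{LV}, and as conjugacies of automata in \cite{BLS}. The transitions of $\M_n$ are defined by inclusion of quotients, as in the residual automata of Denis, Lemay and Terlutte \cite{DLT}.

Reversing words gives the same threshold for predecessor sets. In view of \cite{OP}, two-sided contexts therefore obey a linear law, while one-sided contexts obey a square-root law. Three questions remain, and we have not resolved them.

\textbf{The exact constant} The bounds of Theorem~\ref{thm:threshold} differ by a factor of two. In our examples, Descent is paid for by the budget states and Persistence by the clock states. Closing the gap amounts to understanding whether the same follower sets can pay for both.

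\textbf{Irreducible subshifts} Our counterexamples are reducible, since a path never leaves the budget. Proposition~\ref{prop:irreducible} shows that an irreducible example with square-root behavior could have no short periodic orbit. We do not know whether the original conjecture holds for irreducible subshifts.

\textbf{Growth for a fixed subshift} Theorem~\ref{thm:threshold} allows the subshift to depend on $n$, and each of our examples eventually has linear growth. Is there a non-sofic subshift with $|\F_X(n)|=o(n)$? By Corollary~\ref{cor:sqrt}, its growth could not be slower than $\sqrt n$.

\appendix

\section{Proofs for Presentations and Simulations}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
We have $v^{-1}(u^{-1}L)=(uv)^{-1}L$. Since $L$ is closed under prefixes, this set is empty when $uv\notin L$. This gives (1).

For (2), if $suv\in L$ then $uv\in L$, so $F(su)\subseteq F(u)$. Conversely, if $uv\in L$, extending this word $m$ times to the left gives $s$ of length $m$ with $suv\in L$. Then $su\in L$ and $v\in F(su)$.
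\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simulation}]
Taking unions in the second condition gives $\rho(P\cdot a)=\rho(P)\cdot a$ for every $P\subseteq Q$. By the first condition and induction on $|u|$, we get $\rho(I\cdot u)=I'\cdot u$. By the third condition, $I\cdot u$ is empty if and only if $\rho(I\cdot u)$ is.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zigzag}]
The relation $\ni$ sends a state $P$ of $\Det(\M)$ to the non-empty set $P$ of states of $\M$. It sends the initial state to $Q$, and the $a$-successor of $P$ to $P\cdot a$. When that successor does not exist, $P\cdot a$ is empty. So $\ni$ is a simulation.

Now let $\M$ be a presentation of $X$. Then $\Fut(Q)=L$. By definition $\Fut(P\cdot a)=a^{-1}\Fut(P)$, and $\Fut(P)$ is empty only when $P$ is. Induction on $|u|$ gives $\Fut(Q\cdot u)=u^{-1}L$. Hence $\Fut$ maps the states of $\Det(\M)$ to follower sets and satisfies the three conditions. The formula for $F(u)$ follows from $\Fut(P)=\bigcup_{q\in P}\Fut(q)$.
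\end{proof}

\section{Proof for Lengths One and Two}\label{app:small}

If $|\F_X(n)|=1$ for some $n\geq1$, then $X$ is sofic by Theorem~\ref{thm:criterion}. It remains to treat $n=k=2$. Write $\F_X(2)=\{S,T\}$, so that $\U=\{\varnothing,S,T,L\}$ with $L=S\cup T$.

Suppose that $X$ is not sofic. Then $\delta(L)<\infty$ by Proposition~\ref{prop:closing}. No letter $a$ has $F(a)=L$, since otherwise $L\in\F_X(t)$ for $t=0,1,2$, against Lemma~\ref{lem:persistence}. So $\F_X(1)\subseteq\{S,T\}\setminus\{L\}$ by \eqref{eq:short}. The union of $\F_X(1)$ is $L$, which forces $\F_X(1)=\{S,T\}$.

Every non-empty quotient of $S$ or $T$ by a letter therefore lies in $\F_X(2)=\{S,T\}$. Thus $L$, $S$ and $T$ are the only follower sets, and $X$ is sofic, a contradiction. \qed

\end{document}
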